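# Rings of differential operators on hyperplane arrangements are Noetherian and finitely generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in characteristic zero, the ring of differential operators on any hyperplane arrangement is a finitely generated algebra and is left and right Noetherian. On any finite union of linear subspaces it is finitely generated and right Noetherian, and we determine exactly when it is left Noetherian.

## 1. Introduction

Let $K$ be a field of characteristic zero, $V=K^\ell$, $S=K[x_1,\dots,x_\ell]$, and $D=S\langle\partial_1,\dots,\partial_\ell\rangle$ the Weyl algebra. For an ideal $I\subseteq S$, put
$$\mathbb I(I)=\{\theta\in D:\theta(I)\subseteq I\}.$$
Grothendieck's ring of differential operators on $S/I$ is $\mathcal D(S/I)=\mathbb I(I)/ID$ [MR, 15.5.13].

On a singular variety this ring need not be Noetherian or finitely generated. Both properties fail for the cone over a smooth plane cubic [BGG]. Whether they hold for hyperplane arrangements is a problem going back to Holm's work [H]. Nakashima [N1] records that the Noetherian property is open even for generic arrangements. The usual method is unavailable, because the associated graded ring is not Noetherian even for two lines in the plane [N1].

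To my knowledge, the best previous results are as follows.

* Holm [H] proved finite generation for generic hyperplane arrangements.
* Nakashima [N1] proved the Noetherian property for central arrangements with $\ell=2$. He also showed that the left and right Noetherian properties are equivalent for every central hyperplane arrangement.
* Chamarie and Musson [CM], extending work of Muhasky and of Smith and Stafford, settled both questions for algebras of Krull dimension at most one.
* Tripp [T] proved that $\mathbb I(I)$ and $\mathcal D(S/I)$ are right Noetherian for monomial ideals $I$. He also determined which unions of coordinate subspaces give a left Noetherian ring.

Relatedly, Reynolds [R] proved that $\mathbb I(fS)$ is Noetherian when $f$ defines an irreducible plane curve whose singularities are cusps.

We settle the problem for all arrangements.

**Theorem A.** Let $Q\in S$ be any product of polynomials of degree one. Then $\mathbb I(QS)$ and $\mathcal D(S/QS)$ are finitely generated $K$-algebras and are left and right Noetherian.

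The arrangement need not be generic, free, central or reduced.

**Theorem B.** Let $I$ be obtained by finitely many sums and intersections from principal ideals generated by products of polynomials of degree one. Then $\mathbb I(I)$ and $\mathcal D(S/I)$ are finitely generated $K$-algebras and are right Noetherian.

This covers the ideal of every finite union of affine subspaces, the symbolic powers of such ideals, and all monomial ideals.

Now let $Y\subseteq V$ be a nonempty finite union of linear subspaces, with its reduced structure. A *stratum* is an intersection of one or more irreducible components of $Y$. For a stratum $X$, let $Y_X$ be the union of the components containing $X$. Let $J_X\subseteq S$ be the ideal of the union of the remaining components, with $J_X=S$ if there are none.

**Theorem C.** The ring $\mathcal D(K[Y])$ is left Noetherian if and only if, for every stratum $X$, the ideal $\mathfrak a_X=J_XK[Y_X]$ is principal.

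In particular, every Gorenstein subspace arrangement has a Noetherian ring of differential operators (Section 7).

**Method.** The starting point is Nakashima's paper [N2] on high order freeness. For $n$ planes in $K^3$ and order $m\ge n-2$, he builds all operators from local ones. One takes an operator of the localization at a flat $X$, composes it with derivatives along $X$, and multiplies by the product $P_X$ of the equations not vanishing on $X$. The resulting generators have degree at most $n$, however large $m$ is [N2, Theorems 3.9 and 4.3].

Freeness fails in higher dimensions, but both the construction and the uniform degree bound survive. The degree bound yields an identity for the Euler operator, which forces the delta module at a point to have finite length. The operators with prefactor $P_X$ then allow an induction over the flats.

## 2. Preliminaries

For a list of variables $y$, let $D_y$ be its Weyl algebra and $E_y=\sum y_i\partial_{y_i}$ its Euler operator. Write $E=E_x$. Weyl algebras are simple Noetherian domains. Tensor products are over $K$.

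The *transposition* $\theta\mapsto\theta^t$ is the anti-automorphism of $D$ that fixes each $x_i$ and sends $\partial_i$ to $-\partial_i$. It satisfies $E^t=-E-\ell$.

An ideal $I\subseteq S$ is *$T$-stable* if $T\subseteq\mathbb I(I)$. Sums and intersections of stable ideals are stable. We use the following standard facts.

**(P1)** An operator $\theta$ maps $S$ into $I$ if and only if $\theta\in ID$. Hence $\mathbb I(I)=\{\theta:\theta I\subseteq ID\}$.

**(P2)** If $S=K[y,z]$ and $I_0$ is an ideal of $K[y]$, then $\mathbb I(I_0S)=\mathbb I(I_0)\otimes D_z$. This follows from (P1) by expanding in a basis of $D_z$.

**(P3)** If $T$ is an algebra with $S\subseteq T\subseteq D$ and $I$ is $T$-stable, then so is $I:f^\infty$ for every $f\in S$. Indeed, $f^{k+r}\theta\in Tf^k$ when $\theta\in T$ has order $r$.

**(P4)** For a right $D$-module $M$ and $f\in S$, the set $\Gamma_f(M)$ of elements killed by a power of $f$ is a submodule.

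**(P5)** (Kashiwara's lemma; see [HTT, §1.6].) Let $S=K[y,z]$ and $\Delta_y=D_y/\sum y_iD_y$. Say that a right $D$-module $M$ is *supported on* $\{y=0\}$ if each $y_i$ acts locally nilpotently. Such a module is isomorphic to $\Delta_y\otimes N$ for a right $D_z$-module $N$. If $M$ is finitely generated, so is $N$.

## 3. Local operators and an Euler identity

For a product $Q$ of polynomials of degree one, define
$$R(Q)=\bigcap_{g\mid Q}\mathbb I(gS)=\bigcap_{g\mid Q}gDg^{-1}.$$
The second intersection is taken in $D[Q^{-1}]$ and includes $g=1$. If $Q$ is squarefree, then $R(Q)=\mathbb I(QS)$ by (P3).

As in [N1], put $\theta^*=Q\theta^tQ^{-1}$. This anti-involution fixes $S$ and sends $gDg^{-1}$ to $(Q/g)D(Q/g)^{-1}$. It therefore preserves both $R(Q)$ and $\mathbb I(QS)=D\cap QDQ^{-1}$.

The next lemma is our form of the construction in [N2].

**Lemma 3.1.** If $Q=PQ'$, then $P\,R(Q')\subseteq R(Q)\subseteq R(Q')$.

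*Proof.* The second inclusion is clear. Write a divisor of $Q$ as $g=g_1g_2$, with $g_1\mid P$ and $g_2\mid Q'$. For $\theta\in R(Q')$ we have $P\theta(gS)\subseteq Pg_2S\subseteq gS$. ∎

To obtain the degree bound in every dimension, we use the approximation method of Derksen and Sidman [DS], who applied it to derivations. We include a proof of the form we need. Here $\operatorname{reg}$ is Castelnuovo–Mumford regularity, $\operatorname{reg}0=-\infty$, and $\mathfrak m=(x_1,\dots,x_\ell)$.

**Lemma 3.2.** Let $M$ be a finitely generated graded $S$-module, generated in degrees at most $r$. Suppose that $N_1,\dots,N_\ell$ are graded submodules with $x_iN_i=0$ and $\operatorname{reg}(M/N_i)\le r-1$. Then $\operatorname{reg}M\le r$.

*Proof.* Put $H=H^0_{\mathfrak m}(M)$. For $d\ge r$, the space $H_d$ maps to zero in each $M/N_i$. So $H_d\subseteq\bigcap N_i$, and $\mathfrak mH_d=0$. If $M$ has finite length, this gives $M_{d+1}=S_1M_d=0$ for $d\ge r$, as required.

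Otherwise we induct on $\dim M$. For a general linear form $w$, the standard formula [E, Chapter 4]
$$\operatorname{reg}G=\max\{\operatorname{reg}H^0_{\mathfrak m}(G),\ \operatorname{reg}(G/wG)\}$$
holds for $G=M$ and for each $G=M/N_i$. Thus $M/wM$, with the images of the $N_i$, satisfies the hypotheses. By induction, $\operatorname{reg}(M/wM)\le r$.

Since $w$ is a nonzerodivisor on $M/H$, the module $H/wH$ embeds in $H^0_{\mathfrak m}(M/wM)$. Hence $H_{d+1}=wH_d=0$ for $d\ge r$. The formula now gives $\operatorname{reg}M\le r$. ∎

Grade the free left $S$-module $D^{(m)}=\bigoplus_{|a|=m}S\partial^a$ by the degree of the coefficients. For homogeneous $Q$, the submodule $R^{(m)}(Q)=R(Q)\cap D^{(m)}$ is graded.

**Proposition 3.3.** If $Q$ is a product of $n$ linear forms, then for every $m$ the $S$-module $R^{(m)}(Q)$ is generated in degrees at most $n$.

*Proof.* It suffices to show that $M=D^{(m)}/R^{(m)}(Q)$ has regularity at most $n-1$. We induct on $n$, for all $\ell$ and $m$ at once. If $n=0$, then $M=0$.

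Choose coordinates $(y,z)$ such that $y$ is a basis of the span of the factors of $Q$. By (P2), $M$ is a finite direct sum of modules $M'\otimes K[z]$, where each $M'$ is the analogous module over $K[y]$ for some order at most $m$. Adjoining variables preserves regularity. So we may assume that $x_1,\dots,x_\ell$ all divide $Q$.

Put $N_i=R^{(m)}(Q/x_i)/R^{(m)}(Q)$. Lemma 3.1 gives $x_iN_i=0$, and induction gives $\operatorname{reg}(M/N_i)\le n-2$. Since $M$ is generated in degree $0$, Lemma 3.2 applies with $r=n-1$. ∎

**Corollary 3.4.** If $Q$ is a product of $n$ linear forms, then
$$E(E-1)\cdots(E-n)\in\sum_i x_iR(Q).\tag{1}$$
There is also a nonzero polynomial $b$ with $b(E)\in\sum_iR(Q)x_i$.

*Proof.* We have $E\in R(Q)$ and
$$E(E-1)\cdots(E-n)=\sum_{|a|=n+1}\frac{(n+1)!}{a!}\,x^a\partial^a.$$
This is an element of $R^{(n+1)}(Q)$ of degree $n+1$, so Proposition 3.3 gives (1). For the last assertion, apply $*$ to (1) and use $E^*=n-\ell-E$. ∎

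## 4. A Noetherian criterion

Call a subalgebra $B\subseteq D_y$ *admissible* if it contains $K[y]$ and $E_y$, and
$$b(E_y)\in\sum_i y_iB$$
for some nonzero polynomial $b$. When $y$ is empty, $B=K$ is admissible, since $E_y=0$. By Corollary 3.4, $R(Q)$ is admissible whenever $Q$ is a product of linear forms.

**Lemma 4.1.** If $B$ is admissible, then $\Delta_y$ has finite length as a right $B$-module. If $K$ is algebraically closed, every composition factor $L$ satisfies $\operatorname{End}_B(L)=K$.

*Proof.* The classes of the monomials $\partial_y^a$ form a basis of $\Delta_y$. Grade $\Delta_y$ by $|a|$. Right multiplication by $E_y$ acts as the scalar $d$ in degree $d$, and each $y_i$ lowers degree by one. In particular, every $B$-submodule $U$ is graded.

Write $b(E_y)=\sum y_i\theta_i$ with $\theta_i\in B$. Choose $d_0\ge0$ such that $b(d)\ne0$ for all integers $d>d_0$. For $u\in U_d$ with $d>d_0$,
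$$u=b(d)^{-1}\sum_i(uy_i)\theta_i\in U_{d-1}B.$$
Thus every submodule is generated by its intersection with the finite-dimensional space $(\Delta_y)_{\le d_0}$. This proves finite length.

An endomorphism of $L$ preserves the finite-dimensional eigenspaces of $E_y$. Over an algebraically closed field it therefore has an eigenvalue, and it is scalar by Schur's lemma. ∎

**Theorem 4.2.** Let $T\subseteq D$ be a subalgebra, and let $\mathcal F$ be a finite set of affine subspaces of $V$ with $V\in\mathcal F$. Suppose that for each $X\in\mathcal F$ there are affine coordinates $(y,z)$ with $X=\{y=0\}$, an admissible algebra $B_X\subseteq D_y$, and a polynomial $P_X\in S$, such that:

* **(a)** $P_X(B_X\otimes D_z)\subseteq T\subseteq B_X\otimes D_z$;
* **(b)** $P_X|_X\ne0$, and each irreducible factor of $P_X|_X$ has degree one and cuts out a member of $\mathcal F$ in $X$.

Then every finitely generated right $D$-module is a Noetherian right $T$-module. In particular, $T$ is right Noetherian.

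*Proof.* The hypotheses are preserved by field extension, and the conclusion descends. So assume that $K$ is algebraically closed.

We show by induction on $\dim X$ that every finitely generated right $D$-module $M$ supported on $X\in\mathcal F$ is Noetherian over $T$. The case $X=V$ is the theorem. Write
$$B=B_X,\qquad C=B\otimes D_z,\qquad P=P_X,\qquad p=P(0,z).$$

*Step 1. If $G$ is a finitely generated right $D_z$-module with $G=\Gamma_p(G)$, then $\Delta_y\otimes G$ is Noetherian over $T$.*

If $p$ is constant, then $G=0$. This includes the case $\dim X=0$.

Otherwise write $p=\beta_1\cdots\beta_s$ with factors of degree one, and filter $G$ by the submodules $\Gamma_{\beta_1\cdots\beta_j}(G)$. On the $j$-th quotient $G_j$, the element $\beta_j$ acts locally nilpotently. So $\Delta_y\otimes G_j$ is a finitely generated $D$-module supported on $X\cap\{\beta_j=0\}$. By (b) and induction, it is Noetherian over $T$.

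*Step 2. Reduction to $L\otimes N$.*

By (P5), $M=\Delta_y\otimes N$ with $N$ a Noetherian $D_z$-module. By Lemma 4.1, $M$ has a finite filtration by $C$-submodules with quotients $L\otimes N$, where $L$ is a composition factor of the $B$-module $\Delta_y$. Since $T\subseteq C$, it suffices to treat $L\otimes N$.

As $L$ is simple and $\operatorname{End}_B(L)=K$, the $B$-submodules of $L\otimes N$ are the spaces $L\otimes N'$ with $N'$ a subspace of $N$. Such a space is a $C$-submodule exactly when $N'$ is a $D_z$-submodule.

*Step 3. The ascending chain condition.*

Let $U_1\subseteq U_2\subseteq\cdots$ be $T$-submodules of $L\otimes N$. By (a),
$$U_iPC\subseteq U_i\subseteq U_iC.$$
The outer terms form ascending chains of $C$-submodules, and these stabilize by Step 2. So there are $D_z$-submodules $N'\subseteq N''$ of $N$ such that, for all large $i$,
$$U_iPC=L\otimes N',\qquad U_iC=L\otimes N''.$$

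Put $G=N''/N'$. For large $i$, the $C$-module $L\otimes G$ is generated by the image of $U_i$, and this image is killed by $P$. The polynomial $p-P$ lies in the ideal $(y)$, so it acts locally nilpotently on $L\otimes G$. If $uP=0$, then $up^k=u(p-P)^k=0$ for large $k$. Thus the image of $U_i$ lies in the $C$-submodule $L\otimes\Gamma_p(G)$. It follows that $G=\Gamma_p(G)$.

By Step 1, $\Delta_y\otimes G$ is Noetherian over $T$, and so is its subquotient $L\otimes G$. Hence the chain $U_i/(L\otimes N')$ stabilizes. ∎

## 5. Proofs of Theorems A and B

We need a standard observation about finite generation.

**Lemma 5.1.** Let $C$ be a finitely generated $K$-algebra, and let $P\in C$ satisfy $CPC=C$. Then the algebra $K+PC$ is finitely generated.

*Proof.* Write $1=\sum_i a_iPb_i$, and let $\Sigma$ be a finite generating set of $C$ containing $1$. For $g_1,\dots,g_r\in\Sigma$, inserting this expression between consecutive letters gives
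$$Pg_1\cdots g_r=\sum(Pg_1a_{i_1})(Pb_{i_1}g_2a_{i_2})\cdots(Pb_{i_{r-1}}g_r).$$
So $K+PC$ is generated by the finitely many elements $Pbga$ with $g\in\Sigma$, $a\in\{1\}\cup\{a_i\}$ and $b\in\{1\}\cup\{b_i\}$. ∎

**Theorem 5.2.** Let $Q$ be a product of polynomials of degree one. Then $D$ is a Noetherian right $R(Q)$-module. Every algebra $\Lambda$ with $R(Q)\subseteq\Lambda\subseteq D$ is right Noetherian and finitely generated over $K$.

*Proof.* Let $\mathcal F$ be the set of flats, consisting of $V$ and the nonempty intersections of hyperplanes of $\{Q=0\}$. For $X\in\mathcal F$, choose affine coordinates $(y,z)$ with $X=\{y=0\}$. Write $Q=P_XQ_X$, where $Q_X$ collects the factors vanishing on $X$. Then $Q_X$ is a product of linear forms in $y$.

Let $B_X\subseteq D_y$ be the ring $R(Q_X)$ formed in the variables $y$ alone. It is admissible by Corollary 3.4. By (P2), the ring $C_X=R(Q_X)\subseteq D$ equals $B_X\otimes D_z$. Lemma 3.1 gives
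$$P_XC_X\subseteq R(Q)\subseteq C_X.\tag{2}$$
Each degree-one factor of $P_X$ restricts on $X$ to a nonzero constant or to the equation of a smaller flat. So Theorem 4.2 applies, and $D$ is Noetherian over $R(Q)$.

It follows that $\Lambda$ is right Noetherian and is a finitely generated right $R(Q)$-module. It remains to show that the algebra $R(Q)$ is finitely generated. We induct on $n=\deg Q$, for all $\ell$ at once. For $n=0$ we have $R(Q)=D$.

If the hyperplanes have a common point, then by (P2) we may assume that their intersection is $\{0\}$. In that case call $\{0\}$ the *exceptional* flat. If they have no common point, no flat is exceptional.

Let $X$ be a nonexceptional flat. Then $\deg Q_X<n$, so $C_X$ is finitely generated. The two-sided ideal $C_XP_XC_X$ is stable under commutation with $E_y$. It therefore contains the component of $P_X$ of $y$-degree zero, which is $P_X(0,z)\ne0$. Since $D_z$ is simple, the ideal contains $1$. By Lemma 5.1, $K+P_XC_X$ is finitely generated.

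Let $T\subseteq R(Q)$ be generated by $S$ and the algebras $K+P_XC_X$ for all nonexceptional $X$. If there is an exceptional flat, adjoin also $E$ and elements $\theta_1,\dots,\theta_\ell\in R(Q)$ with $E(E-1)\cdots(E-n)=\sum x_i\theta_i$. Then $T$ is finitely generated.

The algebra $T$ satisfies the hypotheses of Theorem 4.2. At nonexceptional flats, use the same $B_X$ and $P_X$ as in (2). At the exceptional flat, use $B_{\{0\}}=T$, which is admissible by construction, and $P_{\{0\}}=1$.

So $D$ is a Noetherian right $T$-module. Its submodule $R(Q)$ is finitely generated over $T$, and is therefore a finitely generated algebra. ∎

**Proof of Theorem B.** Let $Q$ be the product of the generators of all the principal ideals used to build $I$. Each of these ideals is $R(Q)$-stable, and hence so is $I$. Theorem 5.2 applies to $\Lambda=\mathbb I(I)$. Both conclusions pass to the quotient $\mathcal D(S/I)$. ∎

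**Proof of Theorem A.** By Theorem B, $\mathbb I(QS)$ is finitely generated and right Noetherian. The anti-involution $*$ shows that it is also left Noetherian. These properties pass to $\mathcal D(S/QS)$. ∎

## 6. Proof of Theorem C

### 6.1. Restriction to strata

The letters $W,W'$ denote irreducible components of $Y$. For a stratum $Z$, write $D(Z)$ for the Weyl algebra of $K[Z]$. Put
$$\Lambda=\mathbb I(I(Y)),\qquad\Lambda_X=\mathbb I(I(Y_X)).$$
By (P3), $\Lambda$ consists of the operators preserving every $I(W)$. Likewise, $\Lambda_X$ consists of those preserving $I(W)$ for all $W\supseteq X$. Hence $J_X$ and $I(X)$ are $\Lambda$-stable, and
$$J_X\Lambda_X\subseteq\Lambda\subseteq\Lambda_X.\tag{3}$$

Let $T_Z\subseteq D(Z)$ be the image of $\Lambda$ under restriction to the stratum $Z$. Each $T_Z$ is a quotient of $\mathcal D(K[Y])$, and $\mathcal D(K[Y])$ embeds in $\prod_WT_W$. Therefore the following are equivalent:

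* $\mathcal D(K[Y])$ is left Noetherian;
* $T_W$ is left Noetherian for every component $W$;
* $T_Z$ is left Noetherian for every stratum $Z$.

Put $\mathfrak c_Z=J_ZK[Z]$. This is a nonzero homogeneous $T_Z$-stable ideal. Its zero set is the union of the strata properly contained in $Z$. So if $\mathfrak c_Z$ is principal, its generator is, up to a scalar, a product of linear forms that cut out strata.

By (P2) and (3),
$$\mathfrak c_ZD(Z)\subseteq T_Z.\tag{4}$$
Any nonzero polynomial is mapped to $1$ by some element of $D(Z)$. Thus (4) shows that *every nonzero $T_Z$-stable ideal of $K[Z]$ contains $\mathfrak c_Z$.*

### 6.2. Sufficiency

Suppose that every $\mathfrak a_X$ is principal. Choose a homogeneous $P_X\in J_X$ whose image generates it. Then $P_X|_X$ generates $\mathfrak c_X$, so $P_X$ is nonzero on every component of $Y_X$.

Fix a component $W$, and write $\mathfrak c_W=(g)$. Since this ideal is $T_W$-stable,
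$$T=(g^{-1}T_Wg)^t$$
is a subalgebra of $D(W)$. It is anti-isomorphic to $T_W$. We apply Theorem 4.2 to $T$, taking for $\mathcal F$ the set of strata contained in $W$.

Let $X\in\mathcal F$. Choose linear coordinates $(w,y,z)$ with $W=\{w=0\}$ and $X=\{w=y=0\}$. Put $P=P_X|_W$. Condition (b) holds because $P|_X$ generates $\mathfrak c_X$.

By (P2), $\Lambda_X=\Lambda^0\otimes D_z$ with $\Lambda^0\subseteq D_{w,y}$. Its image in $D(W)$ is $C^+=B^+\otimes D_z$, where $B^+\subseteq D_y$ is the image of $\Lambda^0$. We claim that
$$PC^+\subseteq T_W\subseteq PC^+P^{-1}.\tag{5}$$
The first inclusion follows from (3). For the second, let $\theta\in\Lambda$. It acts on $K[Y_X]$ and preserves $\mathfrak a_X$, which is generated by the nonzerodivisor $P_X$. So $P_X^{-1}\theta P_X$ is a differential operator on $K[Y_X]$, and it is induced by an element of $\Lambda_X$. Restricting to $W$ proves (5).

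Let $J'$ be the intersection of the $I(W')$ with $W'\supseteq X$ and $W'\ne W$. Then $J_W=J_X\cap J'$ and $J'\supseteq I(Y_X)$. Since $P_X$ is nonzero on every component of $Y_X$,
$$J_WK[Y_X]=\mathfrak a_X\cap J'K[Y_X]=P_XJ'K[Y_X].$$
Restricting to $W$ gives $g=Ph$, where $h$ generates $J'K[W]$. This ideal is $C^+$-stable and is generated by homogeneous polynomials in $y$. Hence $h\in K[y]$ is homogeneous, and $h^{-1}B^+h\subseteq D_y$.

Put $B_X=(h^{-1}B^+h)^t$. Conjugating (5) by $g$ gives
$$(h^{-1}C^+h)P\subseteq g^{-1}T_Wg\subseteq h^{-1}C^+h.$$
The transpose of these inclusions is condition (a).

It remains to check that $B_X$ is admissible. Let $Q$ be the product of a finite set of linear forms in $(w,y)$ that includes generators of every $I(W')$ with $W'\supseteq X$. Then $\Lambda^0$ contains the ring $R(Q)$ formed in the variables $(w,y)$. Restricting the second assertion of Corollary 3.4 to $w=0$ gives
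$$b(E_y)\in\sum_iB^+y_i,\qquad b\ne0.$$
The map $\theta\mapsto(h^{-1}\theta h)^t$ reverses products, fixes $K[y]$, and sends $E_y$ to $-E_y$ plus a constant. So $B_X$ is admissible.

By Theorem 4.2, $T$ is right Noetherian. Hence $T_W$ is left Noetherian, as required.

### 6.3. Necessity

We use a standard property of bimodules.

**Lemma 6.1.** Let $D'$ be a Weyl algebra, and let $U$ be a $(T,D')$-bimodule that is Noetherian over $T$. Then right multiplication by any nonzero polynomial $f\in D'$ is injective on $U$.

*Proof.* The sub-bimodule $\Gamma_f(U)$ is finitely generated on the left, so a single power of $f$ kills it. Its right annihilator is then a nonzero two-sided ideal of the simple ring $D'$. Thus $\Gamma_f(U)=0$. ∎

Assume now that every $T_Z$ is left Noetherian.

**Step 1. Each $\mathfrak c_Z$ is principal.**

We first show that every associated prime $\mathfrak p$ of $S/(J_Z+I(Z))$ is generated by linear forms. Let $X=\{y=0\}$ be the intersection of the components $W$ with $I(W)\subseteq\mathfrak p$. Then $X\subseteq Z$ and $(y)\subseteq\mathfrak p$. After localizing at $\mathfrak p$, the ideal $J_Z+I(Z)$ agrees with
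$$I(Z)+\bigcap_{W\supseteq X,\ W\not\supseteq Z}I(W).$$
This ideal is extended from $K[y]$, and so are its associated primes. Hence $\mathfrak p=(y)$.

Write $\mathfrak c=\mathfrak c_Z=g\mathfrak c'$, where $g$ is the greatest common divisor of the elements of $\mathfrak c$. By prime avoidance, choose a nonzero $f\in\mathfrak c'$ coprime to $g$. Then $(g)=\mathfrak c:f^\infty$ is $T_Z$-stable by (P3).

Suppose that $\mathfrak c\ne(g)$. Choose $e\in(g)$ whose class modulo $\mathfrak c$ has prime annihilator. This prime contains $\mathfrak c'$, so it has height at least two in $K[Z]$. It is generated by linear forms, so we can choose coordinates on $Z$ with $ex_1,ex_2\in\mathfrak c$.

Consider the left $T_Z$-module
$$U=\{\varphi\in gD(Z):\varphi x_1\in\mathfrak cD(Z)\}.$$
By (4), the map $\varphi\mapsto\varphi x_1$ embeds $U$ in $T_Z$, so $U$ is Noetherian. The quotient $U/\mathfrak cD(Z)$ is a $(T_Z,D_{x_2})$-bimodule. The class of $e$ in it is nonzero and is killed on the right by $x_2$. This contradicts Lemma 6.1.

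From now on, write $\mathfrak c_Z=(p_Z)$.

**Step 2. Let $X=\{y=0\}$ be a stratum of codimension one in a stratum $Z$. Write $p_Z=y^kq$ with $y\nmid q$. Then $\bar q=q|_X$ generates $\mathfrak c_X$.**

Take coordinates $(y,z)$ on $Z$. We have $k\ge1$, and $(q)=\mathfrak c_Z:y^\infty$ is $T_Z$-stable. So $(\bar q)$ is a nonzero $T_X$-stable ideal, and it contains $\mathfrak c_X$.

As in Step 1, the left $T_Z$-module
$$U=\{\varphi\in qD(Z):\varphi y\in p_ZD(Z)\}$$
is Noetherian. Its elements preserve the ideal $(y)$, so restriction to $X$ gives a $T_Z$-linear map $U\to\bar qD(X)$.

This map is onto. To see this, put
$$\pi=\sum_{j<k}\frac{(-y)^j}{j!}\,\partial_y^j.$$
The operator $\pi$ kills $y,\dots,y^{k-1}$ and preserves $(y^k)$. So $\pi y\in y^kD(Z)$ by (P1). For $\eta\in D_z$, the operator $q\pi\eta$ therefore lies in $U$, and it restricts to $\bar q\eta$.

Consequently $\bar qD(X)/\mathfrak c_XD(X)$ is a $(T_X,D(X))$-bimodule that is Noetherian on the left. The class of $\bar q$ is killed on the right by $p_X$. Lemma 6.1 gives $\bar q\in\mathfrak c_X$.

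**Step 3. For strata $X\subseteq Z$, exactly $\deg p_X$ of the linear factors of $p_Z$, counted with multiplicity, do not vanish identically on $X$.**

This is clear if $X=Z$. Otherwise $X$ lies in the zero set of $p_Z$, and hence in a stratum $Z'$ of codimension one in $Z$. By Step 2, $p_{Z'}$ is obtained, up to a scalar, by deleting the factors of $p_Z$ that vanish on $Z'$ and restricting the others. The deleted factors vanish on $X$. The claim follows by induction on $\dim Z$.

**Step 4. Each $\mathfrak a_X$ is principal.**

Choose a homogeneous $P\in J_X$ with $P|_X=p_X$. For a component $W\supseteq X$, let $q_W$ be the product of the linear factors of $p_W$ that do not vanish identically on $X$.

We claim that $q_W$ divides $a|_W$ for every $a\in J_X$. For each component $W'\supseteq X$ other than $W$, choose a linear form vanishing on $W'$ but not on $W$. Let $f$ be the product of these forms. Then $fa\in J_W$, so $p_W$ divides $(fa)|_W$. Every linear factor of $f$ vanishes on $X$, so $f|_W$ is coprime to $q_W$. This proves the claim.

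In particular, $q_W$ divides $P|_W\ne0$. By Step 3 they have the same degree, so they agree up to a scalar. Thus every $a\in\mathfrak a_X$ can be written as $a=Pa'$ with
$$a'\in\widetilde A:=\prod_{W\supseteq X}K[W].$$

Choose coordinates $(y,z)$ on $V$ with $X=\{y=0\}$. Then $\widetilde A/K[Y_X]=G\otimes K[z]$ for a graded $K[y]$-module $G$. Since $P\equiv p_X(z)\ne0$ modulo $(y)$, comparing terms of lowest $y$-degree shows that $P$ is a nonzerodivisor on $G\otimes K[z]$. Hence $a'\in K[Y_X]$, and $\mathfrak a_X=(P)$.

This completes the proof of Theorem C. ∎

## 7. Two consequences

**Corollary 7.1.** If $Y$ is a finite union of linear subspaces and $K[Y]$ is Gorenstein, then $\mathcal D(K[Y])$ is left and right Noetherian.

*Proof.* Let $X$ be a stratum. The varieties $Y$ and $Y_X$ agree near the generic point of $X$, and $Y_X$ is the product of $X$ with a cone. So $K[Y_X]$ is a graded Gorenstein ring. It has the same dimension as $K[Y]$, since $Y$ is equidimensional. Now
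$$\mathfrak a_X\cong J_X/I(Y)\cong\operatorname{Hom}_{K[Y]}(K[Y_X],K[Y]).$$
Up to a shift, this is the canonical module of $K[Y_X]$, so it is cyclic. Apply Theorems B and C. ∎

**Example 7.2.** The left Noetherian property is not determined by the poset of strata and their dimensions. Given vectors $v_1,\dots,v_5$, let $Y$ be the union of the planes $\langle v_i,v_{i+1}\rangle$, with indices modulo $5$.

If the $v_i$ form a basis of $K^5$, then $K[Y]$ is the Stanley–Reisner ring of a pentagon. This ring is Gorenstein, so $\mathcal D(K[Y])$ is left Noetherian.

Suppose instead that the $v_i$ lie in $K^4$ and that any four are independent. The poset of strata and their dimensions are unchanged. Take $X=Kv_1$, and suppose that a homogeneous $P\in J_X$ generates $\mathfrak a_X$. On the plane $\langle v_1,v_2\rangle$, it vanishes only along $Kv_2$. It vanishes there to order one, because near $v_2$ the ideal $J_X$ is that of $\langle v_2,v_3\rangle$. So $P$ is a linear form. But $P$ vanishes on $v_2,\dots,v_5$, which span $K^4$, a contradiction. In this case $\mathcal D(K[Y])$ is finitely generated and right Noetherian, but not left Noetherian.
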